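\documentclass[12pt]{amsart}
\usepackage{enumerate,fullpage,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\dbarb}{\bar\partial_b}
\newcommand{\Boxb}{\Box_b}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lev}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\core}{\mathfrak C}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
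\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Spectrum of $\Box_b$ on CR Manifolds of Arbitrary Codimension -- Eigenvalues that Change Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an index obstruction to spectral gaps for the Kohn Laplacian on a compact CR manifold of arbitrary codimension. If an eigenvalue of the directional Levi forms changes sign, then the corresponding complex Green operator is never compact. If it changes sign away from the Levi core, then the spectrum of $\Box_b$ is all of $[0,\infty)$. We deduce 1) a converse to the closed range theorem for pseudoconvex CR submanifolds of $\mathbb C^N$, when the core is empty, 2) that in codimension at least two the complex Green operators exist stably under perturbation exactly when all Levi eigenvalues are nonzero, and 3) that in CR dimension $n\ge2$ and codimension $n^2$, a single spectral gap forces a manifold with generating Levi form to be locally a quadric. A nonpseudoconvex real analytic hypersurface in $\mathbb C^3$ with closed range at every form level shows that the core cannot be ignored.
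\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper concerns the existence of the complex Green operator on a smooth compact CR manifold $M$, without boundary, of CR dimension $n\ge1$ and CR codimension $m\geq1$. Let $\Boxb=\dbarb\dbarb^*+\dbarb^*\dbarb$. The \emph{complex Green operator} $N_q$ inverts $\Boxb$ on the orthogonal complement of its kernel in $L^2_{0,q}(M)$. It exists as a bounded operator exactly when the spectrum of $\Boxb$ omits an interval $(0,c)$. Each real covector that annihilates $T^{1,0}M$ determines a \emph{directional Levi form}, with eigenvalues $\mu_1\le\dots\le\mu_n$.

Boggess and Raich \cite{BR21} study the quadrics on which none of these eigenvalues vanish. They prove that $N_q$ then obeys the same kind of pointwise and $L^p$ estimates as on the Heisenberg group. They also point out that on other quadrics the kernel can be singular off the diagonal, and that little is understood in higher codimension. Our aim is to find out what survives on a general CR manifold once an eigenvalue passes through zero.

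Usually not even the $L^2$ theory survives. If $\mu_{q+1}$ changes sign, then $N_q$ and $N_{q+1}$ cannot be compact, so they cannot gain any fraction of a derivative. This requires no further hypothesis. If the sign changes outside an exceptional set, the Levi core, then $\Boxb$ has no spectral gap anywhere, and $N_q$ and $N_{q+1}$ do not exist. It follows that for $m\ge2$ the hypothesis of \cite{BR21} is necessary and sufficient for all the complex Green operators to exist on a compact generic submanifold and on its small perturbations. In codimension $n^2$, a spectral gap forces the manifold itself to be locally a quadric wherever its Levi form is generating.

We next recall the history. Kohn's condition $Y(q)$ \cite{Koh65} gives a subelliptic estimate and hence closed range; see \cite{SW05} for higher codimension. Shaw \cite{Sha85}, Boas and Shaw \cite{BS86}, and Kohn \cite{Koh86} proved closed range on smooth pseudoconvex boundaries in $\C^N$. Nicoara \cite{Nic06} and Baracco \cite{Bar12} extended this to pseudoconvex CR submanifolds of hypersurface type. Weak forms of $Y(q)$ that suffice on manifolds of hypersurface type were developed in \cite{HR11,HR15,CR19}. Peloso and Ricci \cite{PR03} characterized solvability and hypoellipticity on quadrics. For $m=1$ and nondegenerate Levi form, the spectrum in $(0,\infty)$ is discrete \cite{HM17}.

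Less has been published on necessary conditions. Laurent-Thi\'ebaut and Shaw \cite{LTS13} showed that closed range of $\bar\p$ forces pseudoconvexity for Lipschitz domains in $\C^2$ with connected complement. Harrington and Raich \cite{HR19} found necessary conditions for a strengthened closed range estimate for $\bar\p$. Nondegenerate Levi forms obstruct finite dimensionality of cohomology \cite{BHN16}, and closed range in $C^\infty$ fails for certain invariant structures on compact Lie groups \cite{JJNW26}.

Our argument is topological. Twisting the $\dbarb$-complex with a Bott symbol near one characteristic covector gives an operator of index $\pm1$. A spectral gap cuts the complex into two halves, and the index splits accordingly. One half contributes nothing where $\mu_{q+1}<0$ and the other contributes nothing where $\mu_{q+1}>0$, so moving the symbol from one region to the other gives a contradiction. The twisted operator is in the spirit of the Toeplitz index theory of \cite{BdM79,BDT89}. The principle that an index forces gaps to close at an interface comes from the bulk--edge correspondence for the quantum Hall effect; see for instance \cite{LT21}. The Levi core is due to Dall'Ara and Mongodi \cite{DM21}, and Treuer \cite{Tre22} used it to localize compactness on pseudoconvex domains.

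Section \ref{sec:main} contains the statements, and Section \ref{sec:notation} the preliminaries. Theorem \ref{thm:main} is proved in Sections \ref{sec:index}--\ref{sec:core}. Sections \ref{sec:folds} and \ref{sec:free} treat perturbations and large codimension, and Section \ref{sec:examples} gives examples.

\section{Main Results}\label{sec:main}
The manifold $M$ need not be embeddable. Fix a Riemannian metric on $M$ and a Hermitian metric on $T^{1,0}M$. Let $X=(T^*M\setminus0)/\R_+$, identified with the unit cosphere bundle, and let $\Sigma\subset X$ consist of the covectors that annihilate $T^{1,0}M$. Then $\Sigma$ is an $S^{m-1}$-bundle over $M$, so it is connected if $M$ is connected and $m\ge2$. The Levi form at $\rho=(x,\xi)\in\Sigma$ is
\[
\Lev_\xi(L,L')=i\la\xi,[L,\bar L']\ra,\qquad L,L'\in T^{1,0}M.
\]
Its ordered eigenvalues are continuous on $\Sigma$ and satisfy $\mu_j(-\rho)=-\mu_{n+1-j}(\rho)$. We call a connected $M$ \emph{pseudoconvex} if $m=1$, $\Sigma$ has two components, and $\mu_1\ge0$ on one of them. \emph{Finite type} means that the sections of $T^{1,0}M\oplus T^{0,1}M$ and their iterated brackets span $\C TM$ at every point.

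For a complex vector field $Z$, put $\ell_Z(x,\xi)=\la\xi,Z\ra$, and let $H_Z$ be the Hamilton field of $\ell_Z$, so that
\begin{equation}\label{eqn:Poisson}
H_Z\ell_W=\ell_{[Z,W]}.
\end{equation}
The field $H_Z$ descends to $X$. At $(x,\xi)\in\Sigma$, the vector $H_{\bar L}$ depends only on $L(x)$. A vector is \emph{tangent} to a closed set $F$ at $\rho\in F$ if it annihilates all smooth functions that vanish on $F$.

\begin{defn}\label{defn:core}
The \emph{Levi core} $\core$ is the largest closed set $F\subset\Sigma$ such that, at every $(x,\xi)\in F$, the vector $H_{\bar L}$ is tangent to $F$ for some nonzero $L\in T^{1,0}_xM$.
\end{defn}

The closure of the union of all such sets has the same property, so $\core$ exists. By \eqref{eqn:Poisson}, $H_{\bar L}$ is tangent to $\Sigma$ exactly when $L\in\ker\Lev_\xi$. Thus $\core$ lies in the set where the Levi form degenerates, and it is usually much smaller. For $m=1$ it is the preimage of the support of the core of \cite{DM21}, which is empty for pseudoconvex boundaries of finite D'Angelo type.

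For $0\le q\le n-1$, let $\Delta_q=\dbarb^*\dbarb$ on $L^2_{0,q}(M)$. Away from $0$, its essential spectrum is contained in that of $\Boxb$ at both levels $q$ and $q+1$.

\begin{thm}\label{thm:main}
Let $M$ be a compact CR manifold of arbitrary codimension, and let $0\le q\le n-1$.
\begin{enumerate}[1.]
\item Suppose that $\mu_{q+1}$ takes both signs on a connected component of $\Sigma$. Then there is $C>0$ such that the essential spectrum of $\Delta_q^{1/2}$ meets every interval of length $C$ in $[0,\infty)$. In particular, neither $N_q$ nor $N_{q+1}$ is compact.
\item Suppose that $\mu_{q+1}$ takes both signs on a connected component of $\Sigma\setminus\core$. Then the spectrum of $\Delta_q$ is $[0,\infty)$, as is that of $\Boxb$ at levels $q$ and $q+1$. In particular, $\dbarb:L^2_{0,q}\to L^2_{0,q+1}$ does not have closed range.
\end{enumerate}
\end{thm}

\begin{rem}
The hypotheses do not depend on the metrics. The eigenvalue may vanish to infinite order, its zero set need not be a manifold, and other eigenvalues may vanish along with it.
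\end{rem}

\begin{cor}\label{cor:embedded}
Let $M$ be a compact connected CR submanifold of $\C^N$. If $N_0$ or $N_1$ is compact, then $m=1$ and $M$ is pseudoconvex. If $\core=\emptyset$, then the following are equivalent:
\begin{enumerate}[(a)]
\item the spectrum of $\Boxb$ on functions is not all of $[0,\infty)$;
\item $\dbarb$ has closed range on functions;
\item $\dbarb$ has closed range at every level;
\item $m=1$ and $M$ is pseudoconvex.
\end{enumerate}
\end{cor}

\begin{proof}
Let $f=|z|^2$ attain its maximum over $M$ at $x$. At this point $\xi=i\bar\p f|_{T_xM}$ is real and annihilates $T^{1,0}M$, and
\[
0\ge L\bar Lf=|Lz|^2+\la\bar\p f,[L,\bar L]\ra=|Lz|^2-\Lev_\xi(L,L).
\]
So $\mu_1$ is positive at $\xi$ and negative at $-\xi$. If $N_0$ or $N_1$ is compact, or if $\core=\emptyset$ and (a) holds, then Theorem \ref{thm:main} gives $\mu_1\ge0$ on the component of $\xi$. That component omits $-\xi$, which proves (d). Baracco's theorem \cite{Bar12} is the implication (d)$\Rightarrow$(c), and (c)$\Rightarrow$(b)$\Rightarrow$(a) is clear.
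\end{proof}

\begin{cor}\label{cor:n=1}
Let $M$ be compact, connected and of finite type, with $n=1$. Then $\dbarb$ has closed range if and only if $M$ is three-dimensional, pseudoconvex and embeddable in some $\C^N$. If $m\geq2$, or if $M$ is not pseudoconvex, then the spectrum of $\Boxb$ is $[0,\infty)$.
\end{cor}

\begin{proof}
Let $L$ span $T^{1,0}M$ locally. Then $H_{\bar L}$ and its conjugate $H_L$ are tangent to $\core$ at all of its points. By \eqref{eqn:Poisson} and induction, $\ell_W$ vanishes on $\core$ for every iterated bracket $W$ of $L$ and $\bar L$. Hence $\core=\emptyset$. The function $\mu_1$ is odd and not identically zero, so Theorem \ref{thm:main} applies unless $M$ is pseudoconvex. In that case closed range implies embeddability \cite{Chr89}, and embeddability implies closed range \cite{Bar12}.
\end{proof}

For the next result, fix a complex manifold of dimension $n+m$. Let $\mathcal E$ be the space of embeddings into it of a compact connected manifold $M$ of dimension $2n+m$ as a generic CR submanifold, with the $C^\infty$ topology.

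\begin{thm}\label{thm:stable}
Let $0\le q\le n-1$, and assume $(m,n)\ne(1,2q+1)$. Let $\mathcal E_q\subset\mathcal E$ be the open set of embeddings for which $\mu_{q+1}$ has no zero.
\begin{enumerate}[1.]
\item On $\mathcal E_q$, the operator $\dbarb:L^2_{0,q}\to L^2_{0,q+1}$ has closed range and a compact canonical solution operator.
\item There is an open subset of $\mathcal E$, dense in $\mathcal E\setminus\mathcal E_q$, on which $\Delta_q$ has spectrum $[0,\infty)$.
\end{enumerate}
In particular, if $m\ge2$, then $N_0,\dots,N_n$ exist for an embedding and for all nearby embeddings if and only if all eigenvalues of all its directional Levi forms are nonzero.
\end{thm}

The Levi form is \emph{generating} at $x$ if $\xi\mapsto\Lev_\xi$ is injective on the real annihilator of $T^{1,0}_xM$. This requires $m\le n^2$. Let $Q_n=\{(z,W)\in\C^n\times\C^{n\times n}:W-W^*=2izz^*\}$.

\begin{thm}\label{thm:rigid}
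Let $M$ be a compact CR manifold.
\begin{enumerate}[1.]
\item Suppose that $n\ge2$, $m=n^2$, and the spectrum of some $\Delta_q$ is not $[0,\infty)$. Then $M$ is locally CR equivalent to the quadric $Q_n$ near every point where the Levi form is generating.
\item Suppose that $M\subset\C^N$ has finite type and that $\dbarb$ has closed range on functions. Then the Levi form is generating at every point where some $\Lev_\xi$ is definite. In particular, $m\le n^2$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm:rigid} parallels Kuiper's bound on the codimension of a tight immersion \cite{Kui70} and the rigidity theorem of Little and Pohl \cite{LP71}. Part 2 adapts Kuiper's argument. We do not characterize closed range when the core is nonempty. Examples \ref{ex:Stiefel} and \ref{ex:torus} show that a sign change is then compatible with closed range.
\end{rem}

\section{Notation and Preliminaries}\label{sec:notation}
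\subsection{The operators}
Write $d=\dbarb$ for the maximal $L^2$ extension, $\HH_j=L^2_{0,j}(M)$, and $\HH=\bigoplus\HH_j$. The operator $D=d+d^*$ is self-adjoint on $\DD=\Dom d\cap\Dom d^*=\bigoplus\DD_j$. We give $\DD$ the graph norm. By Friedrichs' lemma, smooth forms are dense in $\Dom d$, in $\Dom d^*$, and in $\DD$.

All pseudodifferential operators are classical. Principal symbols of order zero are regarded as functions on $X$. The essential norm $\|E\|_e$ of an operator of order zero is the supremum of the norm of its principal symbol. Fix a continuous linear quantization $a\mapsto\Op(a)$, $a\in C^\infty(X)$, such that $\Op(a)$ preserves form level and has principal symbol $aI$, $\Op(1)=I$, and $\Op(\bar a)=\Op(a)^*$. We also allow $a$ to be an $r\times r$ matrix. In that case all spaces are tensored with $\C^r$ without a change of notation.

The commutators of $\Op(a)$ with $d$ and $d^*$ have order zero, so $\Op(a)$ preserves their domains. Set $c(a)=\|[D,\Op(a)]\|=c(a^*)$. Let $L_1,\dots,L_n$ be a local orthonormal frame with dual frame $\omega_k$, and put $\zeta_k=\ell_{\bar L_k}$. The principal symbol of $d$ is $i\sum\zeta_k\bar\omega_k\wedge$, which vanishes on $\Sigma=\{\zeta=0\}$. Consequently,
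\begin{equation}\label{eqn:commutator}
\text{on $\Sigma$, the principal symbol of $[d,\Op(a)]$ is }\ \sum_k(H_{\bar L_k}a)\,\bar\omega_k\wedge.
\end{equation}

\subsection{Microlocal compactness}
The next lemma is the standard microlocal form of Kohn's estimate under $Y(j)$. We set $\mu_0=-\infty$ and $\mu_{n+1}=+\infty$.

\begin{lem}\label{lem:Y}
Let $E$ be an operator of order zero on $(0,j)$-forms whose principal symbol vanishes on $\Sigma_j=\{\rho\in\Sigma:\mu_j(\rho)\le0\le\mu_{j+1}(\rho)\}$. Then $E:\DD_j\to L^2$ is compact.
\end{lem}

\begin{proof}
Let $\rho\in X\setminus\Sigma_j$, and let $A$ have order zero, scalar principal symbol, and microsupport sufficiently close to $\rho$. We claim that $A$ maps $\DD_j$ boundedly into the Sobolev space $W^{1/2}$. If $\rho\notin\Sigma$, this follows from ellipticity of $D$.

If $\rho\in\Sigma$, choose the frame to diagonalize the Levi form at $\rho$, and put $v=Au=\sum v_K\bar\omega^K$. We may assume that $u$ is smooth and that $v$ is supported in the domain of the frame. Let $|v|_L^2=\sum_k(\|L_kv\|^2+\|\bar L_kv\|^2)$. Integration by parts gives
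\begin{gather*}
\|Dv\|^2=\sum_K\Big(\sum_{k\in K}\|L_kv_K\|^2+\sum_{k\notin K}\|\bar L_kv_K\|^2\Big)+\text{error},\\
\|L_kv_K\|^2-\|\bar L_kv_K\|^2=\mu_k(\rho)\|v_K\|_{1/2}^2+\text{error}.
\end{gather*}
Since $[L_k,\bar L_l]$ has symbol $\mu_k\delta_{kl}$ at $\rho$, each error is at most $\eta\|v\|_{1/2}^2+C|v|_L\|v\|+C_A\|u\|^2$, where $\eta\to0$ as the microsupport shrinks. If $\mu_j(\rho)>0$, then each $K$ contains a $k$ with $\mu_k(\rho)>0$. If $\mu_{j+1}(\rho)<0$, then each $K$ omits a $k$ with $\mu_k(\rho)<0$. In either case the sum above controls $\|v\|_{1/2}^2$, and then $|v|_L^2$, up to these errors. Absorbing the errors proves the claim.

By a partition of unity and Rellich's lemma, $\Op(\chi)$ is compact on $\DD_j$ for $\chi\in C_c^\infty(X\setminus\Sigma_j)$. Finally, $\|E-E\Op(\chi)\|_e$ can be made arbitrarily small.
\end{proof}

\section{An Operator of Index $\pm1$}\label{sec:index}
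Let $J$ equal $D$ on forms of even level and $-D$ on forms of odd level. Then $J$ is skew-adjoint on $\DD$. Let $a$ be a smooth $r\times r$ matrix function on $X$ that is unitary on $\Sigma$. Let $\hat A$ equal $\Op(a)$ on even forms and $\Op(a^*)$ on odd forms, and denote its principal symbol by $\hat a$. Choose a positive invertible operator $\Lambda$ of order one with principal symbol $|\xi|I$. For $\eps>0$ define
\[
T(a)=\hat A+\eps J:\DD\to\HH,\qquad G(a)=\hat A+\Lambda^{-1}J:\HH\to\HH.
\]
The principal symbol $\sigma$ of $J$ satisfies $\sigma^*=-\sigma$, $\sigma^*\sigma=|\zeta|^2$ and $\hat a^*\sigma=\sigma\hat a$. Therefore
\begin{equation}\label{eqn:elliptic}
(\hat a+\sigma)^*(\hat a+\sigma)=\hat a^*\hat a+|\zeta|^2,
\end{equation}
and $G(a)$ is elliptic of order zero.

\begin{lem}\label{lem:Fredholm}
Suppose that $\eps c(a)\le1/4$. If $E$ is bounded on $\HH$ and $\|E\|_e<1/2$, then $T(a)+E$ is Fredholm, and its index is $\ind G(a)$.
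\end{lem}

\begin{proof}
Write $T=T(a)$ and $G=G(a)$. The operator $\hat A^*J-J\hat A$ equals $-[D,\Op(a)]$ on even forms and $[D,\Op(a^*)]$ on odd forms. Hence
\begin{equation}\label{eqn:cross}
2|\Rre(Ju,\hat Au)|\le c(a)\|u\|^2.
\end{equation}
The symbol of $R=\hat A^*\hat A-I$ vanishes on $\Sigma$, so $R:\DD\to\HH$ is compact by Lemma \ref{lem:Y}. Expanding $\|Tu\|^2$ and using $|(Ru,u)|\le\|Ru\|^2+\frac14\|u\|^2$, we get
\[
\|Tu\|^2+\|Ru\|^2\ge\eps^2\|Du\|^2+\tfrac12\|u\|^2.
\]
After a compact perturbation we may assume that $\|E\|\le1/2$. Then
\[
\|(T+E)u\|+\|Ru\|\ge(1-2^{-1/2})\big(\eps^2\|Du\|^2+\tfrac12\|u\|^2\big)^{1/2}.
\]
So $T+E$ has finite-dimensional kernel and closed range. The same holds for its Hilbert space adjoint, which is obtained by replacing $(a,J,E)$ with $(a^*,-J,E^*)$. Thus $T+tE$ is Fredholm for $0\le t\le1$, and it remains to compute $\ind T$.

By \eqref{eqn:cross} and $(Ju,\Lambda^{-1}Ju)\ge0$,
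\begin{equation}\label{eqn:accretive}
\Rre(G^*Tu,u)\ge\tfrac78\|u\|^2+\Rre(R_1u,u),\qquad R_1=R+\hat A^*\Lambda^{-1}J.
\end{equation}
Again $R_1$ has order zero and its symbol vanishes on $\Sigma$. For $t\ge0$, \eqref{eqn:accretive} bounds $\|u\|$, and then $\|G^*Tu\|$, by a multiple of $\|(G^*T+t)u\|+\|R_1u\|$. Since $G^*T:\DD\to\HH$ is Fredholm, the graph norm of $u$ has the same bound. Hence $G^*T+t$ is semi-Fredholm for all $t\geq0$, and its index is constant. For $t>\|R_1\|$ it is injective. It follows that $\ind T\le\ind G$. Replacing $(a,J)$ with $(a^*,-J)$ changes $T$ to its adjoint and $G$ to a compact perturbation of $G^*$, which gives the opposite inequality.
\end{proof}

The dimension $k=2n+2m-1$ of $\Sigma$ is odd, so $\pi_k(U(r))=\Z$ for large $r$. Let $\varpi$ retract a tubular neighborhood of $\Sigma$ onto $\Sigma$, and let $\chi$ be a cutoff in that neighborhood with $\chi=1$ near $\Sigma$. For a smooth map $b:\Sigma\to U(r)$, set
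\[
\tilde b=I+\chi\,(b\circ\varpi-I).
\]

\begin{lem}\label{lem:Bott}
Suppose that $b-I$ has compact support in a small coordinate ball of $\Sigma$, and that $b$ represents a generator of $\pi_k(U(r))$ there. Then $\ind G(\tilde b)=\pm1$.
\end{lem}

\begin{proof}
Let $\theta(t)$ increase from $0$ for $t\le1$ to $1$ for $t\ge2$, and define $a=I+\theta(|\xi|)(\tilde b-I)$ on $T^*M$. The symbol class of $G(\tilde b)$ in the compactly supported $K$-theory of $T^*M$ is represented by
\[
\hat a+\sigma=\begin{pmatrix}a&-\sigma_+^*\\ \sigma_+&a^*\end{pmatrix},
\]
where $\sigma_+$ is the symbol of $D$ from even to odd forms. By \eqref{eqn:elliptic}, this matrix is invertible except where $\zeta=0$, $1\le|\xi|\le2$, and $b\neq I$.

Let $y$ be the coordinates on the ball, extended by $\varpi$. Near the exceptional set, $(y,t,\zeta)$ with $t=|\xi|$ are coordinates on $T^*M$. There the matrix is the external product of two classes. The first is given by $I+\theta(t)(b(y)-I)$, and it generates $K_c(\R^{k+1})$ by the clutching construction. The second is given by $\sigma_+(\zeta)$, and it is the Bott generator of $K_c(\C^n)$. By Bott periodicity, the symbol class is the image of a generator of the $K$-theory of an open cell in $T^*M$. Its Chern character therefore has top degree and integral $\pm1$. The Atiyah--Singer index formula \cite{AS68} gives the result.
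\end{proof}

\section{Splitting the Complex at Level $q$}\label{sec:split}
For $\lambda>0$, let $P_\lambda$ be the spectral projection of $\Delta_q^{1/2}$ for the interval $[0,\lambda]$. Both parts of Theorem \ref{thm:main} come from the following proposition. Note that the symbols in it do not depend on $\lambda$.

\begin{prop}\label{prop:split}
Let $U\subset\Sigma$ be a connected open set on which $\mu_{q+1}$ takes both signs. There is a continuous path $a_s$, $0\le s\le1$, of smooth matrix functions on $X$, with $a_s=I$ on $\Sigma\setminus U$, such that
\[
\max_{0\le s\le1}\big\|[P_\lambda,\Op(a_s)]\big\|_e\ge\tfrac14\qquad\text{for every }\lambda>0.
\]
\end{prop}

\begin{proof}
Take $\rho_0,\rho_1\in U$ with $\mu_{q+1}(\rho_0)<0<\mu_{q+1}(\rho_1)$, and an isotopy $\phi_s$ of $\Sigma$, compactly supported in $U$, that moves $\rho_0$ to $\rho_1$. Choose $b$ as in Lemma \ref{lem:Bott} on a ball about $\rho_0$. Make the ball so small that $\mu_{q+1}<0$ on it and $\mu_{q+1}>0$ on its image under $\phi_1$. Let $b_s=b\circ\phi_s^{-1}$ and $a_s=\tilde b_s$.

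Suppose that the inequality fails for some $\lambda$. Define an orthogonal projection $\Pi$ on $\HH$ by
\[
\Pi=I\ \text{ on }\HH_j,\ j<q,\qquad\Pi=P_\lambda\ \text{ on }\HH_q,\qquad\Pi=0\ \text{ on }\HH_j,\ j>q.
\]
The range of $I-P_\lambda$ is orthogonal to $\ker d$, so it lies in $\ker d^*$. Thus $\Pi$ preserves $\DD$. The only nonzero components of $[D,\Pi]$ are $dP_\lambda$ on $\HH_q$ and $-P_\lambda d^*$ on $\HH_{q+1}$. Hence $\|[J,\Pi]\|\le\lambda$.

Choose $\eps$ so that $\eps\lambda\le1/4$ and $\eps c(a_s)\le1/4$ for all $s$. The off-diagonal part of $T(a_s)$ with respect to $\Pi$ is $(2\Pi-I)[\Pi,T(a_s)]$. It is bounded on $\HH$, with essential norm less than $1/2$. By Lemmas \ref{lem:Fredholm} and \ref{lem:Bott}, the diagonal blocks
\[
T_s^-:\Pi\DD\to\Pi\HH,\qquad T_s^+:(I-\Pi)\DD\to(I-\Pi)\HH
\]
are Fredholm, and $\ind T_0^-+\ind T_0^+=\pm1$. Each block is norm continuous in $s$, so
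\begin{equation}\label{eqn:sum}
\ind T_0^-+\ind T_1^+=\pm1.
\end{equation}

The diagonal part of $J$ differs from $J$ by a bounded skew-adjoint operator. Its two blocks $J^\pm$ are therefore skew-adjoint, and $I+\eps J^\pm$ are invertible. We will show that $T_0^-$ and $T_1^+$ are compact perturbations of these operators, which contradicts \eqref{eqn:sum}.

For $j\le q$ we have $\mu_{q+1}\ge0$ on $\Sigma_j$, so $a_0=I$ there. By Lemma \ref{lem:Y}, $\hat A_0-I$ is compact on $\DD_j$. This settles $T_0^-$. For $j\ge q+1$ we have $\mu_{q+1}\le0$ on $\Sigma_j$, so $\hat A_1-I$ is compact on $\DD_j$.

It remains to treat $u\in(I-P_\lambda)\DD_q$. At level $q$ we have $\hat A_1-I=\Op(e)$, where $e=a_1-I$ or $e=a_1^*-I$. Put $g=d\Delta_q^{-1}u$. Then $dg=0$, $d^*g=u$ and $\|g\|\le\|u\|/\lambda$, so $u\mapsto g$ is bounded into $\DD_{q+1}$. With $K=\Op(e)^*\Op(e)$,
\[
\|\Op(e)u\|^2=(Ku,d^*g)=(du,Kg)+(u,[d,K]^*g).
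\]
Since $e$ vanishes near $\Sigma_{q+1}$, \eqref{eqn:commutator} and Lemma \ref{lem:Y} show that $K$ and $[d,K]^*$ are compact on $\DD_{q+1}$. Hence $\Op(e)u\to0$ along any weakly null sequence in $(I-P_\lambda)\DD_q$. This settles $T_1^+$.
\end{proof}

\section{The Case of an Arbitrary Sign Change}\label{sec:arbitrary}
\begin{proof}[Proof of Theorem \ref{thm:main}, Part 1]
Apply Proposition \ref{prop:split} to the given component of $\Sigma$. Suppose that $(\alpha,\alpha+4\delta)$, with $\alpha\ge0$, misses the essential spectrum of $\Delta_q^{1/2}$. Put $\lambda=\alpha+2\delta$. Fix a smooth function $\psi$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[3,\infty)$, and let $f(t)=\psi((|t|-\alpha)/\delta)$. Then $f(\Delta_q^{1/2})-P_\lambda$ has finite rank.

The operator $D_q=\left(\begin{smallmatrix}0&d^*\\ d&0\end{smallmatrix}\right)$ is self-adjoint on $\HH_q\oplus\HH_{q+1}$. Because $f$ is even, $f(D_q)$ restricts to $f(\Delta_q^{1/2})$ on $\HH_q$. Duhamel's formula gives $\|[e^{i\tau D_q},\Op(a_s)]\|\le|\tau|c(a_s)$. Also, $f'$ is a sum of two translated and rescaled copies of $\pm\psi'$. Therefore
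\[
\|[f(D_q),\Op(a_s)]\|\le\frac{c(a_s)}{2\pi}\int|\tau\hat f(\tau)|\,d\tau\le\frac{C_\psi\,c(a_s)}{\delta}.
\]
Proposition \ref{prop:split} now yields $\delta\le4C_\psi\max_sc(a_s)$, a bound that does not depend on $\alpha$. If $N_q$ or $N_{q+1}$ were compact, the essential spectrum of $\Delta_q$ would lie in $\{0\}$, which is impossible.
\end{proof}

\section{The Case when the Sign Changes off the Core}\label{sec:core}
Let $\Gamma$ be the orthogonal projection of $\HH_q\oplus\HH_{q+1}$ onto the graph of $d$. The next proposition holds on every compact CR manifold, with no assumption on the range of $d$ or on the signs of the eigenvalues.

\begin{prop}\label{prop:graph}
If $a\in C^\infty(X)$ vanishes on $\core$, then $[\Gamma,\Op(a)]$ is compact.
\end{prop}

\begin{proof}
We work modulo compact operators. There, $\Op$ extends to a $*$-homomorphism $\pi$ on $C(X)$, and
\[
\mathcal A=\{a\in C(X):[\Gamma,\pi(a)]=0\}
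\]
is a $C^*$-subalgebra. Put $h(a)=(I-\Gamma)\pi(a)\Gamma$. Then $a\in\mathcal A$ exactly when $h(a)=h(\bar a)=0$. By a partition of unity, there is a largest open set $V\subset X$ with $C_0(V)\subset\mathcal A$. Let $F=X\setminus V$. It suffices to prove that $F\subset\core$.

\emph{Step 1: $F\subset\Sigma$.} Let $a\in C_c^\infty(X\setminus\Sigma)$. Choose an operator $Q$ of order $-1$ that lowers the form level by one and whose principal symbol is $a|\zeta|^{-2}$ times that of $d^*$. Then $dQ+Qd$ has principal symbol $a$. It commutes with $d$, so it preserves the graph of $d$. Thus $h(a)=0$, and likewise $h(\bar a)=0$.

\emph{Step 2: if $a$ is smooth and $H_{\bar L}a=0$ on $F$ for all $L$, then $h(a)=0$.} Let $A=\Op(a)$ and $E(u,v)=(0,[d,A]u)$. The identity
\[
(Au,A\,du)=(Au,dAu)-(0,[d,A]u)
\]
shows that $h(a)=-(I-\Gamma)E\Gamma$. If $\chi\in C_c^\infty(V)$, then $\chi$ and $a\chi$ lie in $\mathcal A$, so $h(a)\pi(\chi)=h(a\chi)=0$. Consequently,
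\[
h(a)=h(a)\pi(1-\chi)=-(I-\Gamma)E\,\pi(1-\chi)\,\Gamma.
\]
By \eqref{eqn:commutator} and Step 1, the principal symbol of $E$ vanishes on $F$. Hence $\chi$ can be chosen to make the norm of the right side arbitrarily small.

\emph{Step 3: $F$ has the property in Definition \ref{defn:core}.} Suppose that no nonzero $H_{\bar L}$ is tangent to $F$ at some $\rho\in F$. Then there are smooth functions $f_1,\dots,f_n$, vanishing on $F$, such that the matrix $(H_{\bar L_j}f_k)$ is invertible on a neighborhood $W$ of $\rho$. Given $a\in C_c^\infty(W)$, solve
\[
H_{\bar L_j}a=\sum_kc_kH_{\bar L_j}f_k,\qquad c_k\in C_c^\infty(W).
\]
The function $\sum c_kf_k$ belongs to $C_0(V)$, and Step 2 applies to $a-\sum c_kf_k$. So $h(a)=0$. This holds for $\bar a$ as well, and therefore $C_0(W)\subset\mathcal A$. Then $\rho\in V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 2]
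Apply Proposition \ref{prop:split} to the given component of $\Sigma\setminus\core$. The entries of $a_s-I$ vanish on $\core$, so $\Op(a_s)$ commutes with $\Gamma$ modulo compact operators. It then commutes in the same sense with the upper left entry of $\Gamma$, which is $(I+\Delta_q)^{-1}$, and with every continuous function of this operator. If some $\lambda>0$ were outside the essential spectrum of $\Delta_q^{1/2}$, then $P_\lambda$ would be such a function, up to an operator of finite rank. This contradicts Proposition \ref{prop:split}.
\end{proof}

\section{Folds and Perturbations}\label{sec:folds}
We call $\rho=(x,\xi)\in\Sigma$ a \emph{fold of $\mu_{q+1}$} if $\mu_{q+1}(\rho)=0$ is a simple eigenvalue and
\begin{equation}\label{eqn:fold}
\la\xi,[\bar L,[L,\bar L]]\ra\ne0
\end{equation}
for a section $L$ of $T^{1,0}M$ that spans $\ker\Lev_\xi$ at $x$.

\begin{lem}\label{lem:fold}
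If $\mu_{q+1}$ has a fold, then $\Delta_q$ has spectrum $[0,\infty)$. The existence of a fold is an open condition on the CR structure.
\end{lem}

\begin{proof}
Complete $L=L_1$ to a frame, and let $c_{jk}=i\ell_{[L_j,\bar L_k]}$. At $\rho$ the first row and column of $(c_{jk})$ vanish, and the complementary minor does not. Hence the differential of $\det(c_{jk})$ at $\rho$ is a nonzero multiple of that of $c_{11}$. By \eqref{eqn:Poisson}, condition \eqref{eqn:fold} says that $H_{\bar L}\det(c_{jk})\ne0$ at $\rho$.

The multiples of $H_{\bar L}$ are the only vectors $H_{\bar L'}$ tangent to $\Sigma$ at $\rho$, and the determinant vanishes on $\core$. So $\rho\notin\core$. Moreover, the restriction of the determinant to $\Sigma$ has nonzero differential at $\rho$. Thus $\mu_{q+1}$ takes both signs on every neighborhood of $\rho$, and Theorem \ref{thm:main} applies. For a nearby structure, $\mu_{q+1}$ still changes sign near $\rho$, and its zeros there are folds by continuity.
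\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
For Part 1 it suffices to show that $\Sigma_q$ or $\Sigma_{q+1}$ is empty. Indeed, Lemma \ref{lem:Y} with $E=I$ then shows that $\Boxb$ has compact resolvent at level $q$ or $q+1$. The claim is clear if $\mu_{q+1}$ has one sign on all of $\Sigma$. Otherwise $m=1$, and $\Sigma$ has two antipodal components $\Sigma^\pm$ with $\pm\mu_{q+1}>0$ on $\Sigma^\pm$. By symmetry, $\pm\mu_{n-q}>0$ on $\Sigma^\pm$ too. If $n-q\ge q+2$, then $\Sigma_{q+1}=\emptyset$. If $n-q\le q$, then $\Sigma_q=\emptyset$.

For Part 2, suppose that $\mu_{q+1}(x,\xi)=0$. By Lemma \ref{lem:fold}, we need only create a fold by a small perturbation. In suitable holomorphic coordinates centered at $x$,
\begin{equation}\label{eqn:graph}
M=\{\Imm w=\varphi(z,t)\},\qquad t=\Rre w,\qquad\xi=dt_1,
\end{equation}
where $\varphi$ vanishes to second order at $0$. The bundle $T^{0,1}M$ is spanned by
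\[
\bar L_j=\p_{\bar z_j}-i\big((I+i\varphi_t)^{-1}\varphi_{\bar z_j}\big)\cdot\p_t,
\]
and $\Lev_\xi(L_j,L_k)=2\p_{z_j}\p_{\bar z_k}\varphi_1(0)$. We add terms to $\varphi_1$, each multiplied by a fixed cutoff equal to $1$ near $0$. First add a small Hermitian form so that $\Lev_\xi$ has $q$ negative eigenvalues, $n-q-1$ positive ones, and a one-dimensional kernel. After a linear change of $z$, the kernel is spanned by $L_1$. Next add $c(\Rre z_1)^3$. This leaves $\Lev_\xi$ unchanged and adds $-3ic/2$ to the left side of \eqref{eqn:fold}. We obtain a fold for all but at most one value of $c$.
\end{proof}

\section{The Case of Large Codimension}\label{sec:free}
We use a theorem of Schmalz and Slov\'ak \cite[Theorem 1 and Section 3]{SS12}. Suppose that $n\ge2$, $m=n^2$, and the Levi form is generating on an open set. Choose a commuting local frame $L_j$ of $T^{1,0}M$. The fields $[L_r,\bar L_s]$ form a frame modulo $T^{1,0}M\oplus T^{0,1}M$, so
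\[
[L_i,[L_j,\bar L_k]]\equiv\sum_{r,s}f^{r\bar s}_{ij\bar k}\,[L_r,\bar L_s],
\]
with $f$ symmetric in $i,j$. Their theorem says that the totally trace-free part of $f$ is the only fundamental invariant of the structure: if it vanishes identically, then $M$ is locally CR equivalent to $Q_n$.

\begin{proof}[Proof of Theorem \ref{thm:rigid}, Part 1]
By Lemma \ref{lem:fold}, $\mu_{q+1}$ has no fold. Fix a point where the Levi form is generating, so that every Hermitian form occurs as some $\Lev_\xi$. Let $L=\sum v^iL_i$ with $v\in\C^n\setminus\{0\}$. Conjugating \eqref{eqn:fold}, we see that $\la\xi,[L,[L,\bar L]]\ra=0$ whenever $\Lev_\xi$ has kernel $\C v$ and $q$ negative eigenvalues. Such forms are a nonempty open subset of the real vector space of Hermitian forms that annihilate $v$. By linearity in $\xi$,
\[
\sum\alpha_r\bar\beta_s\,f^{r\bar s}_{ij\bar k}\,v^iv^j\bar v^k=0\qquad\text{whenever }\alpha(v)=\beta(v)=0.
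\]
Write $\alpha=\omega(v,\cdot)$ and $\beta=\omega'(v,\cdot)$, with fixed skew forms $\omega,\omega'$. We obtain a polynomial identity in $(v,\bar v)$, in which $\bar v$ may be replaced by an independent variable $\bar u$. Thus $f$ annihilates all tensors
\[
(\alpha\otimes v\otimes v)\otimes(\bar\beta\otimes\bar u),\qquad\alpha(v)=\beta(u)=0.
\]
The trace-free parts of $(\C^n)^*\otimes S^2\C^n$ and $(\C^n)^*\otimes\C^n$ are irreducible under $GL(n,\C)$. They are therefore spanned by the tensors $\alpha\otimes v\otimes v$ and $\beta\otimes u$, respectively. Hence the totally trace-free part of $f$ vanishes, and the theorem of Schmalz and Slov\'ak applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}, Part 2]
Let $\mathcal O$ be the Hilbert space of $L^2$ CR functions, and let $S$ be the orthogonal projection onto it. Suppose that $\Lev_\xi>0$ at $x$. We claim that $\{u\in\mathcal O:(x,\xi)\notin\WF(u)\}$ is meager in $\mathcal O$.

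Near $x$, $M$ is CR equivalent to a graph \eqref{eqn:graph}, and we may remove the pluriharmonic quadratic terms in $z$ from $\varphi_1$. For large $C$, the CR function $\psi=w_1+iC\sum w_l^2$ satisfies $\Imm\psi\ge c(|z|^2+|t|^2)$ near $0$. With a cutoff $\chi$ equal to $1$ near $0$, put $u_k=k^{(2n+m)/4}\chi e^{ik\psi}$. These wave packets tend weakly to zero, their norms have a positive limit, and $\|du_k\|\to0$. Closed range gives $\|u_k-Su_k\|\to0$. If $A$ has order zero and principal symbol $1$ at $(x,\xi)$, then $\|Au_k-u_k\|\to0$. So $AS$ is not compact, and $A$ is not bounded from $\mathcal O$ to $W^1$. By the uniform boundedness principle, $\{u\in\mathcal O:Au\in W^1\}$ is meager. A sequence of operators $A$ with microsupports shrinking to $(x,\xi)$ gives the claim.

Now suppose that $\Lev_\eta=0$ for some nonzero $\eta$ at $x$. Then $\Lev_{\xi+j\eta}>0$ for every $j\in\Z$. By Baire's theorem, one function $u\in\mathcal O$ has all these covectors in its wave front set. That set is closed and conic, so it contains both $\eta$ and $-\eta$. On the other hand, finite type implies minimality. By Tumanov's theorem (\cite{Tum88}; see \cite[Chapters 7 and 8]{BER99} for distributions), $u$ is, near $x$, the boundary value of a holomorphic function on a wedge. Its wave front set at $x$ then lies in the dual of a nonempty open cone, which contains no line. This is a contradiction.

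Finally, a point with a definite Levi form exists by the proof of Corollary \ref{cor:embedded}. Hence $m\le n^2$.
\end{proof}

\section{Examples}\label{sec:examples}
For a compact submanifold $B\subset\R^N$, let
\[
M_B=\{(e^{x_1+iy_1},\dots,e^{x_N+iy_N}):x\in B,\ y\in\R^N\}\subset\C^N.
\]
Its $(0,1)$ vectors are $v\cdot(\p_x+i\p_y)$ with $v\in\C TB$. Its Levi forms are, up to a constant, the second fundamental forms of $B$.

\begin{example}
$n=1$. Let $B$ be a closed real analytic curve in $\R^{m+1}$, $m\ge2$, that lies in no hyperplane. Its derivatives span $\R^{m+1}$ at every point, so $M_B$ has finite type. By Corollary \ref{cor:n=1}, $\Boxb$ has spectrum $[0,\infty)$. The same is true for every compact connected real analytic hypersurface in $\C^2$ that is not pseudoconvex, since it has finite type by \cite{DF78}.
\end{example}

\begin{example}\label{ex:Stiefel}
$m=n^2$. Let $M=\{Z\in\C^{n\times(n+1)}:ZZ^*=I\}$. Adding a last row identifies $M$ with $SU(n+1)$. The bundle $T^{0,1}M$ is spanned by the right-invariant fields of the matrix units $E_{n+1,j}$, $1\le j\le n$, and the Levi form is generating. Take this frame to be orthonormal, and use Haar measure. Every irreducible representation of $SU(n+1)$ extends to $U(n+1)$. On it, with $C_k=\sum_{i,j\le k}E_{ij}E_{ji}$,
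\[
2\Delta_0=2\sum_{j\le n}E_{j,n+1}E_{n+1,j}=C_{n+1}-C_n-E_{n+1,n+1}^2+\sum_{j\le n}(E_{jj}-E_{n+1,n+1}).
\]
The four terms commute and have integer eigenvalues. So the spectrum of $\Delta_0$ lies in $\frac12\Z$, and the bound $m\le n^2$ in Theorem \ref{thm:rigid} is attained. For $n\ge2$ the eigenvalue $\mu_1$ changes sign on the connected manifold $\Sigma$. Thus $N_0$ is bounded but not compact.
\end{example}

\begin{example}\label{ex:torus}
$n=2$, $m=1$. Let $B\subset\R^3$ be the torus of revolution
\[
x(\theta,\phi)=\big((2+\cos\theta)\cos\phi,\ (2+\cos\theta)\sin\phi,\ \sin\theta\big).
\]
Then $M_B$ is a compact connected real analytic hypersurface in $\C^3$. Its Levi form is definite where $\cos\theta>0$ and indefinite where $\cos\theta<0$. The null direction is tangent to the two circles $\cos\theta=0$, so the sign change takes place across the core. We claim that \emph{$\dbarb$ has closed range at every level}.

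On the Fourier mode $e^{ik\cdot y}$, $k\in\Z^3$, the $\dbarb$-complex is the de Rham complex of $B$ conjugated by $e^{k\cdot x}$. Closed range on functions therefore follows from the inequality
\begin{equation}\label{eqn:Poincare}
\inf_{c\in\C}\int_B|g-c|^2e^{\tau\cdot x}\le C\int_B|\nabla g|^2e^{\tau\cdot x},
\end{equation}
with $C$ independent of $\tau\in\R^3$. The Hodge star of $B$ identifies $\dbarb^*$ on $(0,2)$-forms in mode $k$ with $\dbarb$ on functions in mode $-k$. So \eqref{eqn:Poincare} gives closed range on $(0,1)$-forms too.

To prove \eqref{eqn:Poincare}, rotate so that $\tau=(s,0,t)$ with $s\ge0$. By continuity we may take $s>0$. We may also replace the metric of $B$ with the comparable metric $d\theta^2+d\phi^2$. Let $\nu_\kappa$ be the probability measure on the circle with density proportional to $e^{\kappa\cos\phi}$, $\kappa\ge0$. Its density decreases with $|\phi|$ on $[-\pi,\pi]$, so
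\[
|f(\phi)-f(0)|^2e^{\kappa\cos\phi}\le\pi\int_{-\pi}^\pi|f'(\psi)|^2e^{\kappa\cos\psi}\,d\psi.
\]
Hence the measures $\nu_\kappa$ satisfy a Poincar\'e inequality with a uniform constant. Since $1-\cos\phi\approx\phi^2$, we also have
\[
\int_{-\pi}^\pi e^{\kappa\cos\phi}d\phi\approx e^\kappa(1+\kappa)^{-1/2},\qquad\Var_{\nu_\kappa}(\kappa\cos\phi)\le C.
\]

Normalize $e^{\tau\cdot x}d\theta\,d\phi$ to be a probability measure. Given $\theta$, the law of $\phi$ is $\nu_\kappa$ with $\kappa=s(2+\cos\theta)$. Because $1+\kappa\approx1+s$, the law of $\theta$ is uniformly comparable to the one with density proportional to $e^{s\cos\theta+t\sin\theta}$. That is a rotation of some $\nu_{\kappa_0}$, so the law of $\theta$ also satisfies a uniform Poincar\'e inequality. With $g_0(\theta)=\mathbb E(g\mid\theta)$,
\[
\Var g=\mathbb E\Var(g\mid\theta)+\Var g_0\le C\,\mathbb E|\p_\phi g|^2+C\,\mathbb E|g_0'|^2.
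\]
Moreover,
\[
g_0'=\mathbb E(\p_\theta g\mid\theta)-\frac{\sin\theta}{2+\cos\theta}\Cov(g,\kappa\cos\phi\mid\theta).
\]
The squared modulus of the covariance is at most $C\Var(g\mid\theta)\le C\,\mathbb E(|\p_\phi g|^2\mid\theta)$. This proves \eqref{eqn:Poincare}.

Being compact and real analytic, $M_B$ contains no complex curve \cite{DF78}. So the hypothesis $\core=\emptyset$ in Corollary \ref{cor:embedded} can be neither dropped nor replaced by finite D'Angelo type.
\end{example}

\end{document}
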